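\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hs}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\LARGE\bf The mass gap of the ferromagnetic spin-$J$\\[8pt]
XXZ chain near the isotropic point}\\[18pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{abstract}
We determine the mass gap above the kink ground states of the ferromagnetic XXZ chain of arbitrary spin $J$, to third order in the distance from the isotropic point. As $\Delta\downarrow1$ it equals
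\[
2J(1-\Delta^{-1})-\frac{(2J-1)^2(4J-1)^2}{72J^3}\,(\Delta-1)^3+O\big((\Delta-1)^{7/2}\big).
\]
For $J\ge1$ and $\Delta$ close to $1$, the gap is a simple eigenvalue in each magnetization sector, and it is the only excitation energy below the magnon threshold. The proof uses neither a quantum group symmetry nor an expansion in $1/J$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we prove upper and lower bounds on the mass gap of the ferromagnetic spin-$J$ XXZ chain in the presence of a domain wall. Near the isotropic point the two bounds agree up to and including the order $(\Delta-1)^3$. They determine the critical exponent and the critical amplitude of the gap for every spin. They also determine the much smaller energy with which a magnon is bound to the wall. The precise statement is Theorem \ref{thm:main}.

For $J=1/2$, Nachtergaele \cite{N} gave explicit upper and lower bounds on the gap, with the aim of fixing its critical behaviour without the Bethe Ansatz. Koma and Nachtergaele \cite{KN} then used the $SU_q(2)$ symmetry to show that the upper bound $1-\Delta^{-1}$ is exact; see also \cite{SS}. The question that remains concerns $J\ge1$, where this symmetry is absent.

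For higher spin the ground states are known \cite{ASW,GW,KN2}, but the excitations are less well understood. Koma, Nachtergaele and Starr \cite{KNS} proved that the gap above the two uniform ground states is the magnon threshold $2J(1-\Delta^{-1})$, and that the gap above the kinks is positive and at most this value. Caputo and Martinelli \cite{CM} proved that the kink gap is of order $J$ at each fixed $\Delta>1$. Abbott \cite{Abb} applied Nachtergaele's method to $J=1$. Finer results exist in two limits. Michoel and Nachtergaele \cite{MN} treated $J\to\infty$ with a pinned kink, and Mulherkar, Nachtergaele, Sims and Starr \cite{MNSS} constructed isolated excited states for large $\Delta$. None of these works gives the asymptotics of the gap as $\Delta\downarrow1$ at fixed $J\ge1$. In that limit the width of the wall diverges, and so does the number of fluctuating spins.

The Hamiltonian of a chain of $L$ sites is $H_L=\sum_{x=1}^{L-1}h_{x,x+1}$, with
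\begin{equation}\label{ham}
h_{x,x+1}=J^2-S^3_xS^3_{x+1}-\frac1\Delta(S^1_xS^1_{x+1}+S^2_xS^2_{x+1})
+J\sqrt{1-\Delta^{-2}}\,(S^3_x-S^3_{x+1}).
\end{equation}
Here $S^1_x,S^2_x,S^3_x$ are the spin-$J$ matrices at the site $x$. The last terms add up to a boundary field, and the ground state energy is $0$. We denote the smallest positive eigenvalue of $H_L$ by $\gamma_L$.

For the infinite chain put $\omega_y=-J$ for $y\le0$ and $\omega_y=J$ for $y>0$. For $M\in\Z$, let $\Hs_M$ be the Hilbert space with orthonormal basis $|s\rangle$, where $s=(s_y)$ runs over the configurations of $S^3$-eigenvalues that differ from $\omega$ at finitely many sites and satisfy
\begin{equation}\label{sector}
\sum_y(s_y-\omega_y)=M .
\end{equation}
The direct sum of the $\Hs_M$ is the GNS space of the kink states, and the GNS Hamiltonian $H$ is the closure of $\sum_{x\in\Z}h_{x,x+1}$ \cite{N,KNS}. Each $\Hs_M$ is invariant and contains one ground state. Let $\gamma(M)$ be the gap above it. The antikinks are the mirror images of the kinks and have the same spectrum.

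\begin{Thm}\label{thm:main}
For each $J\in\{1,\frac32,2,\dots\}$ there are $\Delta_J>1$ and $C<\infty$ such that the following holds for $1<\Delta<\Delta_J$.

For every $M\in\Z$, the spectrum of $H$ on $\Hs_M$ below $2J(1-\Delta^{-1})$ consists of exactly two simple eigenvalues, $0$ and $\gamma(M)$, and
\begin{equation}\label{main}
\Big|\gamma(M)-2J(1-\Delta^{-1})+c_J(\Delta-1)^3\Big|\le C(\Delta-1)^{7/2},
\end{equation}
where
\begin{equation}\label{cJ}
c_J=\frac{(2J-1)^2(4J-1)^2}{72J^3}.
\end{equation}
For finite chains of any length $L\ge2$,
\begin{equation}\label{finite}
\gamma_L\ge 2J(1-\Delta^{-1})-C(\Delta-1)^3 .
\end{equation}
\end{Thm}

We shall use the parameters $N=2J$ and $\eta>0$, where $\Delta=\cosh\eta$. Then \eqref{main} is equivalent to
\begin{equation}\label{maineta}
2\Delta\,\gamma(M)=2N\big(\cosh\eta-\cosh(\lambda_*\eta^3)\big)+O(\eta^7),
\qquad \lambda_*=\frac{(N-1)(2N-1)}{6N^2}.
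\end{equation}
The coefficient $c_J$ vanishes at $J=1/2$, in agreement with \cite{KN}, and $c_1=1/8$. It is not proportional to $J$, so linear spin wave theory cannot produce it. We make no claim of uniformity in $J$.

Conjecture 2.4 of \cite{KNS} states that the first excitation is an isolated eigenvalue, except for $J=1$ and odd $M$, where it is predicted to be the bottom of a continuum. Near $\Delta=1$, Theorem \ref{thm:main} proves the first assertion and shows that the exception does not occur.

The proof has three steps. 1) We pass from an excited state to its discrete gradient. This turns the gap into a question about the bottom of the spectrum of an operator $K$. 2) We factor out an explicit positive vector, after which $K$ is a Dirichlet form plus a potential. Up to a constant, the local averages of this potential are of order $\eta^4$. This yields \eqref{finite} and shows that there is at most one bound state. 3) We locate the bound state with a corrected trial vector.

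Several ingredients come from earlier work. The exclusion process that represents \eqref{ham} goes back to Alcaraz \cite{Alc} and was used in \cite{CM}. Commuting a generator with a gradient, and then inserting a positive weight, is a known way to bound spectral gaps \cite{CW,BCDP,CJ}. Our weight is a variant of G\"artner's transform \cite{Gar}, which Dembo and Tsai \cite{DT} used in approximate form for non-solvable exclusion processes. Replacing local functions by their conditional averages is standard in the theory of hydrodynamic limits \cite{KL}. One of our correction terms is the jump rate of a gradient model of Gon\c calves, Landim and Toninelli \cite{GLT}.

\section{The ground states and the gradient of an excitation}\label{sec:ground}

From now on $N\ge2$ is fixed and $\eta$ is sufficiently small. Positive constants $c,C$, and the constants implicit in $O(\cdot)$, depend only on $N$. All functions are real.

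We need slightly inhomogeneous versions of the model. A \emph{chain} consists of an interval $I$, finite or equal to $\Z$, together with integer capacities $N_y\ge0$ and real numbers $t_y$, $y\in I$. The bond $\{x,x+1\}$ is labelled by $x$, and $\eta_x=t_{x+1}-t_x$. The \emph{homogeneous} chain has $N_y=N$ and $\eta_y=\eta$. Every infinite chain is required to have these values for all but finitely many $y$.

A configuration is a sequence $s=(s_y)_{y\in I}$ for which
\[
n^\pm_y=\tfrac12N_y\pm s_y
\]
are non-negative integers. We think of $n_y^+$ up spins and $n_y^-$ down spins at the site $y$. We require $s_y=\omega_y$ for all but finitely many $y$, and we always work in one sector \eqref{sector}. The weight
\begin{equation}\label{mu}
\mu(s)=\prod_y\binom{N_y}{n^+_y}e^{2t_y(s_y-\omega_y)}
\end{equation}
is summable, since on an infinite chain $t_y-\eta y$ is bounded. Let $e_y$ be the unit sequence at $y$, put $\delta_x=\frac12(e_x-e_{x+1})$, and define
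\begin{equation}\label{L}
(\cL f)(s)=\sum_x\sum_{\eps=\pm}e^{\eps\eta_x}n^\eps_xn^{-\eps}_{x+1}\,\big[f(s)-f(s-2\eps\delta_x)\big].
\end{equation}
This operator is symmetric in $\ell^2(\mu)$.

For the homogeneous chain, the unitary map $f\mapsto\sum_sf(s)\sqrt{\mu(s)}\,|s\rangle$ carries $\cL$ to $2\Delta\sum_xh_{x,x+1}$. Indeed, the diagonal term of the bond $x$ is
\[
2(J^2-s_xs_{x+1})\cosh\eta+2J(s_x-s_{x+1})\sinh\eta,
\]
and the geometric mean of the rates of a jump and its reverse is the corresponding matrix element of $S^+_xS^-_{x+1}+S^-_xS^+_{x+1}$. The constant function corresponds to the ground state of \cite{ASW}.

If $f$ is finitely supported, then $\cL^nf$ lives on configurations that agree with $\omega$ outside an interval whose length grows linearly in $n$. Hence $\|\cL^nf\|\le C_f^n\,n!$ for $n\ge1$. By the analytic and semianalytic vector theorems \cite[Theorems X.39 and X.40]{RS}, the finitely supported functions form a core for the self-adjoint operators $\cL$ and $\cL^2$.

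Suppose now that all $N_y\ge1$. Then the jumps connect the sector, and $\ker\cL$ consists of the constants. The chain \emph{reduced at $x$} is obtained by lowering $N_x$ and $N_{x+1}$ by one. We write $\mu^x$ and $\cL^x$ for its weight and generator. A \emph{state} is a pair $(x,s)$, where $s$ is a configuration of the chain reduced at $x$, with the given value of $M$. In formulae that involve a state, the $n^\pm_y$ refer to the reduced chain, while the $N_y$ remain the original capacities.

Functions $\phi=(\phi_x(s))$ of the state are given the $\ell^2$ inner product with weight $w_x(s)=N_xN_{x+1}\mu^x(s)$. The gradient and its formal adjoint $\nabla^*\phi=\sum_x\nabla_x^*\phi_x$ are
\begin{equation}\label{grad}
\begin{split}
(\nabla_xf)(s)&=f(s+\delta_x)-f(s-\delta_x),\\
(\nabla^*_x\phi_x)(s)&=\sum_{\eps}\eps\,e^{\eps\eta_x}n^\eps_xn^{-\eps}_{x+1}\,\phi_x(s-\eps\delta_x).
\end{split}
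\end{equation}
In the first line $s$ is a reduced configuration, and in the second an unreduced one. Adjointness follows from $n\binom mn=m\binom{m-1}{n-1}$. Clearly $\cL=\nabla^*\nabla$.

\begin{Lem}\label{lem:K}
One has $\nabla\cL=K\nabla$, where $K$ is the symmetric operator
\begin{align}
(K\phi)_x(s)={}&(\cL^x\phi_x)(s)
+\big[(N_x+N_{x+1})\cosh\eta_x+2(s_x-s_{x+1})\sinh\eta_x\big]\phi_x(s)\notag\\
&-\sum_\eps e^{-\eps\eta_{x+1}}n^\eps_{x+2}\,\phi_{x+1}(s+\eps\delta_x+\eps\delta_{x+1})\notag\\
&-\sum_\eps e^{\eps\eta_{x-1}}n^\eps_{x-1}\,\phi_{x-1}(s-\eps\delta_{x-1}-\eps\delta_x).\label{K}
\end{align}
Terms that refer to bonds outside $I$ are omitted.
\end{Lem}

\begin{proof}
Write $(\nabla_x\cL f)(s)=\sum_{\eps'}\eps'(\cL f)(s+\eps'\delta_x)$. The occupation numbers of $s+\eps'\delta_x$ are those of $s$, except that $n_x^{\eps'}$ and $n_{x+1}^{-\eps'}$ are larger by one. Expand the rates in \eqref{L} accordingly. The terms without these extra units add up to $\cL^x\nabla_xf$. On the bond $x$ the extra units occur for $\eps=\eps'$ and contribute
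\[
\sum_\eps e^{\eps\eta_x}(n_x^\eps+n_{x+1}^{-\eps}+1)\,\nabla_xf,
\]
which is the second term of \eqref{K}. On the bonds $x\pm1$ they occur for $\eps=-\eps'$ and give the last two terms.

For the symmetry, let $s'=s+\eps\delta_x+\eps\delta_{x+1}$, and let $\mu'$ be the weight of the chain with the capacities at $x,x+1,x+2$ all lowered by one. Both $w_x(s)e^{-\eps\eta_{x+1}}n^\eps_{x+2}(s)$ and $w_{x+1}(s')e^{\eps\eta_x}n^\eps_x(s')$ are equal to $N_xN_{x+1}N_{x+2}\,e^{\eps t_{x+1}}\mu'(s-\frac\eps2e_{x+2})$.
\end{proof}

If $f$ is finitely supported, so is $\nabla f$, and for every real $E$
\begin{equation}\label{bochner}
\av{\nabla f,(K-E)\nabla f}=\|\cL f\|^2-E\av{f,\cL f}.
\end{equation}
Consequently, if $K\ge E>0$ on finitely supported functions, then $\cL$ has no spectrum in $(0,E)$.

\section{Lower bounds on the gap for chains of any length}\label{sec:gap}

We first rewrite $K$ for a general chain and state an elementary averaging estimate. We then apply these to the homogeneous chain and to a chain with one defect.

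For $0\le\lambda\le1/\eta$ put
\begin{equation}\label{param}
k=\lambda\eta^3,\qquad \kappa=\frac{\eta-k}N,\qquad E_\lambda=2N(\cosh\eta-\cosh k).
\end{equation}
Thus $E_0/(2\Delta)$ is the magnon threshold. Define a positive function of the state by
\begin{equation}\label{sigma}
\sigma_x(s)=\frac{N^2}{N_xN_{x+1}}
\exp\Big[\kappa\Big(\sum_{y<x}n^+_y+\frac{N_x+N_{x+1}}2+\sum_{y>x+1}n^-_y\Big)\Big].
\end{equation}
Let $\pi$ be the measure $w\sigma^2$ on states, and let $\pi_x$ be its restriction to the states with bond $x$. These measures are not normalized.

The off-diagonal entries of $K$ are non-positive. Therefore
\[
r(\xi,\xi')=-K(\xi,\xi')\,\sigma(\xi')/\sigma(\xi),\qquad \xi\ne\xi',
\]
are jump rates between states, and they satisfy detailed balance for $\pi$. For finitely supported $\phi=\sigma g$, expansion of the square gives
\begin{equation}\label{doob}
\av{\phi,K\phi}=\cD(g)+\pi(Rg^2),
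\end{equation}
where
\[
R=\frac{K\sigma}\sigma,\qquad
\cD(g)=\frac12\sum_{\xi\ne\xi'}\pi(\xi)r(\xi,\xi')\big(g(\xi)-g(\xi')\big)^2 .
\]

There are two kinds of jumps. Those that preserve $x$ are the jumps of the \emph{twisted chain} $\cT_x$, which is the chain reduced at $x$ with $\eta_{x-1}$ and $\eta_{x+1}$ lowered by $\kappa$. Its weight \eqref{mu} is proportional to $\pi_x$. We denote the contribution of these jumps to $\cD$ by $\cD_x$. The other jumps, which we call \emph{hops}, change $x$ to $x\pm1$. Their total rates are
\begin{equation}\label{hops}
\begin{split}
r^+_x&=\frac{N_x}{N_{x+2}}\,e^{\kappa(s_x+s_{x+2})}\sum_\eps n^\eps_{x+2}\,e^{-\eps(\eta_{x+1}-\kappa/2)},\\
r^-_x&=\frac{N_{x+1}}{N_{x-1}}\,e^{-\kappa(s_{x-1}+s_{x+1})}\sum_\eps n^\eps_{x-1}\,e^{\eps(\eta_{x-1}-\kappa/2)} .
\end{split}
\end{equation}
The potential is
\begin{equation}\label{Rgen}
\begin{split}
R_x={}&(N_x+N_{x+1})\cosh\eta_x+2(s_x-s_{x+1})\sinh\eta_x-r^+_x-r^-_x\\
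&+\sum_{y=x\pm1}\sum_\eps\big(e^{\eps\eta_y}-e^{\eps(\eta_y-\kappa)}\big)n^\eps_yn^{-\eps}_{y+1}.
\end{split}
\end{equation}

For a finite set $\cC$ of states, let $\pi_\cC$ be the restriction of $\pi$ to $\cC$, and let $\cD_\cC$ be the part of $\cD$ that comes from jumps inside $\cC$. The average of a function $V$ over $\cC$ is $\overline V=\pi_\cC(V)/\pi_\cC(1)$.

\begin{Lem}\label{lem:av}
Suppose that $\cC$ has at most $m$ elements and is connected by jumps whose rates, in both directions, lie in $[1/m,m]$. Then there is a constant $C_m$ such that
\begin{align}
\big|\pi_\cC\big((V-\overline V)g\big)\big|&\le C_m\|V\|_\infty\sqrt{\pi_\cC(1)\,\cD_\cC(g)},\label{av1}\\
\big|\pi_\cC\big((V-\overline V)g^2\big)\big|&\le C_m\|V\|_\infty\sqrt{\pi_\cC(g^2)\,\cD_\cC(g)}.\label{av2}
\end{align}
\end{Lem}

\begin{proof}
By detailed balance all weights in $\cC$ are comparable. Summation along paths gives $\pi_\cC((g-\overline g)^2)\le C_m\cD_\cC(g)$. On the left sides replace $g$ by $g-\overline g$, and $g^2$ by $(g-\overline g)(g+\overline g)$. Then apply the Schwarz inequality.
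\end{proof}

Let $B_x=[x-5,x+6]\cap I$. A \emph{cell} at $x$ is the set of all states with bond $x$ and with prescribed spins outside $B_x$. By \eqref{sector}, the total spin in $B_x$ is constant on a cell. The cell is \emph{aligned} if the spins in $B_x$ are all up or all down, and \emph{mixed} otherwise. Let $\cN_x(\phi)$ be the contribution of the mixed cells at $x$ to $\|\phi\|^2=\pi(g^2)$, and put $\cN=\sum_x\cN_x$. Note that $\cN(\phi)$ does not depend on $\lambda$.

In the next two lemmas the original chain is assumed to be homogeneous on $B_x$. The reduced capacities in $B_x$ are then at least $N-1\ge1$, so Lemma \ref{lem:av} applies to the cells at $x$.

We compute cell averages with product measures. Let $\av{\cdot}_t$ be the expectation in the product probability measure on $B_x$ with one-site weights as in \eqref{mu}, taken for the chain $\cT_x$, and with all $t_y$ shifted by a constant so that $t_x+t_{x+1}=2t$. We write
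\[
T=\tanh t,\qquad \chi=1-T^2 .
\]

\begin{Lem}\label{lem:means}
If $V$ depends only on the spins in $B_x$, then its average over any cell at $x$ satisfies $|\overline V|\le C\sup_{|t|\le1}|\av V_t|$.
\end{Lem}

\begin{proof}
Let $V_j$ be the conditional expectation of $V$, given that $B_x$ contains $j$ up spins. It is independent of $t$, and every cell average is one of the $V_j$. We have
\[
\av V_t\sum_ja_je^{2jt}=\sum_ja_jV_je^{2jt},
\]
with coefficients $a_j\in[c,C]$. The coefficients of a polynomial of bounded degree are bounded by a constant times its maximum modulus on $[e^{-2},e^2]$.
\end{proof}

\begin{Lem}\label{lem:R}
There are $c_0,C_0>0$ such that, for $0\le\lambda\le1/\eta$ and finitely supported $\phi=\sigma g$,
\begin{equation}\label{Rbound}
\pi_x\big((R-E_\lambda)g^2\big)\ge-\tfrac14\cD_x(g)+(c_0\lambda-C_0)\,\eta^4\cN_x(\phi).
\end{equation}
\end{Lem}

\begin{proof}
At the first or last bond of a finite chain a hop is missing. Then $R_x\ge N-C\eta$, and \eqref{Rbound} is immediate.

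At any other bond, relabel the sites $x-1,\dots,x+2$ as $0,1,2,3$. Their reduced capacities are $N,N-1,N-1,N$. With $\beta=\eta-\kappa/2$, formula \eqref{Rgen} becomes
\begin{align}
R={}&2N\cosh\eta+2(s_1-s_2)\sinh\eta\notag\\
&+2\sinh\tfrac\kappa2\,\sinh\beta\,\big[N(N-1)-2s_0s_1-2s_2s_3\big]\notag\\
&+2\sinh\tfrac\kappa2\,\cosh\beta\,\big[(N-1)(s_0-s_3)-N(s_1-s_2)\big]\notag\\
&-e^{-\kappa(s_0+s_2)}(N\cosh\beta+2s_0\sinh\beta)\notag\\
&-e^{\kappa(s_1+s_3)}(N\cosh\beta-2s_3\sinh\beta).\label{Rhom}
\end{align}
Observe that $\beta-(N-\frac12)\kappa=k$. If the four sites are all up, then $r^\pm_x=Ne^{\mp k}$. If they are all down, then $r^\pm_x=Ne^{\pm k}$. In both cases $R=E_\lambda$, so aligned cells do not contribute to \eqref{Rbound}.

Now treat $\eta$ and $\kappa$ as independent small variables, with $k=\eta-N\kappa$. The term of order zero in \eqref{Rhom} vanishes. The terms of first and second order are
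\begin{align*}
R^{(1)}={}&2k\,(s_1-s_2-s_0+s_3),\\
R^{(2)}={}&N(\eta^2-\beta^2)-\tfrac N2\kappa^2\big[(s_0+s_2)^2+(s_1+s_3)^2\big]\\
&+\kappa\beta\big[N(N-1)-2s_0s_1-2s_2s_3+2s_0(s_0+s_2)+2s_3(s_1+s_3)\big].
\end{align*}
For the values \eqref{param} we have $0\le k\le\eta^2$, and hence $|R-E_\lambda|\le C\eta^2$.

In $\av\cdot_t$ one has $t_2-t_1=\eta$ and $t_3-t_0=3\eta-2\kappa$. So, to second order,
\[
\av{R^{(1)}}_t=k\chi\,\big[(2N+1)\eta-2N\kappa\big].
\]
For $R^{(2)}$ we need the moments only at $\eta=\kappa=0$. They are
\begin{gather*}
\av{s_0s_1}_t=\tfrac14N(N-1)(1-\chi),\qquad
\av{s_0(s_0+s_2)}_t=\tfrac N2\big[N-\tfrac12-(N-1)\chi\big],\\
\av{(s_0+s_2)^2}_t=(N-\tfrac12)\big[N-\tfrac12-(N-1)\chi\big],
\end{gather*}
and their mirror images. To second order this gives
\[
\av{R^{(2)}}_t=N(\eta^2-k^2)-N(N-1)\kappa k\chi .
\]
There is no term of third order in $\av R_t$. Indeed, both \eqref{Rhom} and the law of the four spins are invariant under $(\eta,\kappa)\mapsto(-\eta,-\kappa)$ combined with the reflection $s_i\leftrightarrow s_{3-i}$. Adding up and using $k\le\eta^2$, we find
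\begin{equation}\label{Rmean}
\av R_t-E_\lambda=k\chi\,[N\eta+(N+1)k]+O(\eta^4)=N\lambda\eta^4\chi+O(\eta^4),
\end{equation}
uniformly in $\lambda$ and in $|t|\le1$.

The function $W=1-s_0s_3/J^2$ is non-negative, and $\av W_t=\chi+O(\eta)$. Every mixed cell contains a state with an up spin at the site $0$ and a down spin at the site $3$. Hence $\overline W\ge c$ on mixed cells. Apply Lemma \ref{lem:means} to $R-E_\lambda-N\lambda\eta^4W$, using \eqref{Rmean} and $\lambda\eta\le1$. It shows that $\overline R-E_\lambda\ge(c\lambda-C)\eta^4$ on every mixed cell $\cC$. By \eqref{av2},
\[
\pi_\cC\big((R-E_\lambda)g^2\big)\ge(c\lambda-C)\eta^4\pi_\cC(g^2)-C\eta^2\sqrt{\pi_\cC(g^2)\cD_\cC(g)} .
\]
The subtracted term is at most $\frac14\cD_\cC(g)+C\eta^4\pi_\cC(g^2)$. Summation over the cells at $x$ proves \eqref{Rbound}.
\end{proof}

For $N=1$ and $\lambda=0$, the right side of \eqref{Rhom} is identically $E_0$, whatever the value of $\eta$. In that case \eqref{doob} reproduces the sharp bound $1-\Delta^{-1}$ of \cite{KN} directly. For $N\ge2$ we obtain the following.

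\begin{Prop}\label{prop:hom}
For the homogeneous chain, finite or infinite, for $0\le\lambda\le1/\eta$, and for finitely supported $\phi=\sigma g$,
\begin{equation}\label{apriori}
\av{\phi,(K-E_\lambda)\phi}\ge\tfrac12\cD(g)-C_0\eta^4\cN(\phi).
\end{equation}
Moreover, there is a constant $\Lambda\ge1$ such that
\begin{equation}\label{Nbound}
\av{\phi,(K-E_\Lambda)\phi}\ge\eta^4\cN(\phi).
\end{equation}
In particular, the finite volume bound \eqref{finite} holds.
\end{Prop}

\begin{proof}
Sum \eqref{Rbound} over $x$ and insert the result in \eqref{doob}. This gives \eqref{apriori}. The choice $\lambda=\Lambda=1+(C_0+1)/c_0$ gives \eqref{Nbound}. By \eqref{bochner}, the gap of $\cL$ is at least $E_\Lambda\ge E_0-C\eta^6$, and division by $2\Delta$ yields \eqref{finite}.
\end{proof}

We shall also need a gap for the twisted chains, whose capacities are not constant. Here the order of magnitude is enough.

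\begin{Prop}\label{prop:defect}
Let $\cT_a$ be the twisted chain obtained from the infinite homogeneous chain at a bond $a$, with $\lambda=0$. In every sector its generator has a gap of at least $\eta^2/2$.
\end{Prop}

\begin{proof}
All capacities of $\cT_a$ are positive. We may therefore take $\cT_a$ itself as the original chain and apply \eqref{doob} with $\kappa=\eta/N$. In this proof $N_y,\eta_y,K,\pi,\cD$ and $R$ refer to that choice.

Let $X=[a-7,a+7]$. For $x\notin X$ the chain is homogeneous on $B_x$. Since $E_0\ge2\eta^2$, Lemma \ref{lem:R} gives
\begin{equation}\label{far}
\pi_x(Rg^2)\ge\eta^2\pi_x(g^2)-\tfrac14\cD_x(g),\qquad x\notin X .
\end{equation}

Near the defect we also average over $x$. For fixed $\ell\ge7$, an \emph{$\ell$-block} is the set of states with $|x-a|\le\ell$ and with prescribed spins outside $[a-\ell-1,a+\ell+2]$. Blocks are connected. Indeed, hops lead from any state to one with $x=a+\ell$. There all reduced capacities are positive, so the spins in the interval can be rearranged freely. Thus Lemma \ref{lem:av} applies.

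The normalized measure on a block differs by a factor $1+O_\ell(\eta)$ from its limit at $\eta=0$. The total reduced capacity and the total spin of the interval do not depend on $x$. In the limit, therefore, $x$ has probability proportional to $1/(N_xN_{x+1})$. Given $x$, the mean of $s_y$ is $\varrho/2$ times the reduced capacity at $y$, where $\varrho\in[-1,1]$ depends only on the block.

The potential \eqref{Rgen} vanishes at $\eta=0$, and its first-order part is linear in the spins. The first-order part of the double sum has conditional mean zero. That of the remaining terms has conditional mean
\begin{multline*}
\varrho\Big\{\eta_x(N_x-N_{x+1})+N_x\big[\eta_{x+1}-\tfrac\kappa2(N_x+N_{x+2})\big]\\
-N_{x+1}\big[\eta_{x-1}-\tfrac\kappa2(N_{x-1}+N_{x+1})\big]\Big\}
=\varrho\,N_xN_{x+1}(d_{x+1}-d_x),
\end{multline*}
where
\[
d_x=\frac1{N_x}\Big[\eta_{x-1}+\eta_x-\frac\kappa2(N_{x-1}+N_{x+1})\Big].
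\]
The average over $x\in X$ telescopes, and $d_{a+8}=d_{a-7}$. Hence $R=O(\eta)$ and $\overline R=O(\eta^2)$ on every $7$-block. By \eqref{av2},
\[
\pi(1_XRg^2)\ge-\tfrac14\cD(g)-C\eta^2\pi(1_Xg^2).
\]
Together with \eqref{far} this yields, for some constant $C'$,
\begin{equation}\label{near}
\av{\phi,K\phi}\ge\tfrac12\cD(g)+\eta^2\pi(g^2)-C'\eta^2\pi(1_Xg^2).
\end{equation}
Finally, fix $\ell$ so large that, for small $\eta$, the average of $C'1_X$ over each $\ell$-block is at most $1/4$. By \eqref{av2} again,
\[
C'\eta^2\pi(1_Xg^2)\le\big(\tfrac14\eta^2+C\eta^4\big)\pi(g^2)+\tfrac12\cD(g).
\]
So $K\ge\eta^2/2$, and \eqref{bochner} completes the proof.
\end{proof}

\section{The infinite chain}\label{sec:infinite}

We now consider the homogeneous chain on $\Z$, for which $\cL$ is unitarily equivalent to $2\Delta H$ on $\Hs_M$. A translation by one site changes $M$ by $N$, so we may assume that $0\le M<N$.

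We first need to know how $\pi$ is distributed along the chain. Put $z_x=\pi_x(1)$ and $\Prb_x=\pi_x/z_x$. Let $\Ex_x$ and $\Var_x$ be the expectation and variance under $\Prb_x$.

\begin{Lem}\label{lem:profile}
For $0\le\lambda\le1$ and all $x\in\Z$,
\begin{equation}\label{profile}
\Prb_x(\text{the cell is mixed})\le Ce^{-\eta|x|/2},\qquad
c\,e^{-2k|x|}\le \frac{z_x}{z_0}\le C\,e^{-2k|x|}.
\end{equation}
\end{Lem}

\begin{proof}
All bond parameters of $\cT_x$ are at least $\eta/2$. Let $y'<y$. Exchanging an up spin at $y'$ with a down spin at $y$ in \eqref{mu} gives
\[
\Ex_x(n^+_{y'}n^-_y)=e^{-2(t_y-t_{y'})}\Ex_x(n^-_{y'}n^+_y)\le N^2e^{-\eta(y-y')}.
\]
For $y\ge1/\eta$, the constraint \eqref{sector} forces $\sum_{y'\le y/2}n^+_{y'}\ge cy$. Summing over $y'\le y/2$, we obtain
\[
cy\,\Ex_x(n^-_y)\le C\eta^{-1}e^{-\eta y/2}.
\]
Thus $\Ex_x(n_y^-)\le Ce^{-\eta y/2}$, and this bound is trivial for $y<1/\eta$. It follows that, for $x\ge0$, all spins in $B_x$ are up except with probability at most $Ce^{-\eta x/2}$. The case $x<0$ is the same with up and down interchanged. This proves the first estimate.

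Detailed balance gives $z_x\Ex_x(r^+_x)=z_{x+1}\Ex_{x+1}(r^-_{x+1})$. We always have $r_x^\pm=N+O(\eta)$, and $r^\pm_x=Ne^{\mp k}$ when all spins in $B_x$ are up. Hence
\[
z_{x+1}/z_x=e^{-2k}\big(1+O(\eta e^{-\eta x/2})\big),\qquad x\ge0 .
\]
The error terms have a bounded sum. Negative $x$ are treated in the same way.
\end{proof}

\subsection{Proof that there is at most one bound state}\label{sec:lower}

\begin{Prop}\label{prop:count}
The spectral projection of $\cL$ for the interval $(0,E_0)$ has rank at most one.
\end{Prop}

\begin{proof}
Take $\lambda=0$, so that all $z_x$ are comparable to $z_0$. Let $\phi=\sigma g$ be finitely supported, and put $m_x=\Ex_x(g)$. Proposition \ref{prop:defect} says that
\begin{equation}\label{poincare}
z_x\Var_x(g)\le2\eta^{-2}\cD_x(g).
\end{equation}

Consider the measure $\pi(\xi)r(\xi,\xi')$ on the hops from $x$ to $x+1$. Its total mass is $(N+O(\eta))z_x$. After normalization, its two marginals have densities $1+O(\eta)$ with respect to $\Prb_x$ and $\Prb_{x+1}$. The means of $g$ under these marginals therefore differ from $m_x$ and $m_{x+1}$ by at most $C\eta\Var_x(g)^{1/2}$ and $C\eta\Var_{x+1}(g)^{1/2}$. If $\cD_{x,x+1}$ denotes the contribution of these hops to $\cD$, we get
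\[
z_0(m_{x+1}-m_x)^2\le C\cD_{x,x+1}(g)+C\eta^2z_0\big(\Var_x(g)+\Var_{x+1}(g)\big).
\]
By \eqref{poincare}, $z_0\sum_x(m_{x+1}-m_x)^2\le C\cD(g)$.

Now impose the single linear condition $m_0=0$. Then $z_0m_x^2\le C|x|\cD(g)$. By \eqref{profile} and \eqref{poincare},
\[
\cN(\phi)\le2\sum_xz_x\Var_x(g)+C\sum_xe^{-\eta|x|/2}z_0m_x^2\le C\eta^{-2}\cD(g).
\]
Inserting this in \eqref{apriori} gives
\[
\av{\phi,(K-E_0)\phi}\ge(\tfrac12-C\eta^2)\cD(g)\ge0 .
\]

Suppose that the spectral projection had rank at least two. Then $\|\cL f\|^2-E_0\av{f,\cL f}$ would be negative definite on a two-dimensional subspace of the domain of $\cL$. By the core property, this subspace can be chosen to consist of finitely supported functions. It contains some $f\ne0$ for which $\phi=\nabla f$ satisfies $m_0=0$. This contradicts \eqref{bochner}.
\end{proof}

\subsection{A trial vector for the bound state}\label{sec:trial}

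For the rest of the paper put
\begin{equation}\label{choice}
\alpha=1-\frac1N,\qquad \lambda=\lambda_*=\frac{\alpha(1+\alpha)}6,\qquad
b=\frac{\alpha(7\alpha-2)}6,\qquad E=E_{\lambda_*}.
\end{equation}
We look for an approximate solution of $\nabla\nabla^*\tau=E\tau$. The operator $\nabla\nabla^*$ agrees with $K$ on gradients, and using it allows us to work with local corrections to $\sigma$. It is defined pointwise on all functions of the state, because each configuration admits only finitely many jumps.

\begin{Prop}\label{prop:trial}
There is a function $\tau=\sigma\,(1+O(\eta^2))$ such that
\begin{equation}\label{trial}
(\nabla\nabla^*-E)\tau=\sigma V,
\end{equation}
where $V_x$ depends only on the spins in $B_x$ and has the following properties. It vanishes on aligned cells, it satisfies $|V_x|\le C\eta^3$, and its average over every cell is $O(\eta^5)$.
\end{Prop}

\begin{proof}
We expand in $\kappa$, using $\eta=N\kappa+\lambda N^3\kappa^3+O(\kappa^5)$. We abbreviate $u=s_x$ and $v=s_{x+1}$.

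\medskip\noindent\emph{Step 1: the second-order correction.} Define
\begin{align*}
\zeta_x&=s_{x-2}s_{x-1}+s_{x-1}s_{x+2}+s_{x+2}s_{x+3},\\
\theta_x&=-\tfrac12(u+v)^2+b\,\zeta_x,\\
p_x&=s_{x-2}s_{x-1}(s_x-s_{x+1})+s_{x-1}s_xs_{x+1}+(s_x-s_{x-1})s_{x+1}s_{x+2}.
\end{align*}
The function $\zeta_x$ has the gradient property $(u-v)\zeta_x=p_x-p_{x+1}$; compare \cite{GLT}.

The expressions for $\sigma_x$ and $\theta_x$ are unchanged under $s\mapsto s\pm\delta_x$, so we may also regard them as functions of unreduced configurations. By \eqref{grad},
\begin{equation}\label{current}
\nabla_x^*\big(\sigma_x(1+\kappa^2\theta_x)\big)
=\sigma_x(1+\kappa^2\theta_x)\big[2(J^2-uv)\sinh\eta+N(u-v)\cosh\eta\big].
\end{equation}
On unreduced configurations put $Y_x=\sigma_xe^{-\kappa v}$. Since $\sigma_{x+1}=\sigma_xe^{\kappa(s_x+s_{x+2})}$, we also have $Y_{x+1}=\sigma_xe^{\kappa u}$. Let
\[
G_x=NY_x\Big[s_x+\kappa^2\big(J^2s_x-\tfrac12s_x^3+b\,p_x\big)\Big].
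\]
We claim that \eqref{current} is equal to
\begin{equation}\label{decomp}
G_x-G_{x+1}+NJ^2\kappa\,(Y_x+Y_{x+1})+N\kappa^3\sigma_x\big(A_x+O(\kappa)\big),
\end{equation}
where
\begin{equation}\label{A}
\begin{split}
A_x={}&(J^2-uv)\big[(8\lambda+\tfrac43)J^2+2b\zeta_x\big]+b\,(vp_x+up_{x+1})\\
&+\tfrac23uv(u^2+v^2)+2u^2v^2-\tfrac32J^2(u^2+v^2).
\end{split}
\end{equation}
To check this, divide both expressions by $N\sigma_x$. The coefficients of $\kappa^0$, $\kappa^1$ and $\kappa^2$ are, on both sides,
\[
u-v,\qquad 2(J^2-uv),\qquad (u-v)(2J^2+\theta_x).
\]
The coefficient of $\kappa^3$ coming from \eqref{current} is $(J^2-uv)[(8\lambda+\frac43)J^2+2\theta_x]$. The one coming from the $G$ and $Y$ terms of \eqref{decomp} is
\[
\tfrac13uv(u^2+v^2)-2J^2uv+\tfrac12J^2(u^2+v^2)-b\,(vp_x+up_{x+1}).
\]
Their difference is \eqref{A}.

\medskip\noindent\emph{Step 2: the third-order correction.} Let $\av\cdot^0_t$ be the product measure on unreduced configurations with all $t_y=t$. Its one-site moments are
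\[
\av{s_y}^0_t=JT,\qquad \av{s_y^2}^0_t=J^2(1-\alpha\chi),\qquad
\av{s_y^3}^0_t=J^3T\big(1-\alpha(2\alpha-1)\chi\big).
\]
Furthermore $\av{\zeta_x}^0_t=3J^2T^2$ and $\av{vp_x}^0_t=\av{up_{x+1}}^0_t=J^4T^4$. Hence
\begin{align*}
J^{-4}\av{A_x}^0_t={}&(8\lambda+\tfrac43)\chi+b\,(2+2\chi-4\chi^2)
+\tfrac43(1-\chi)\big(1-\alpha(2\alpha-1)\chi\big)\\
&+2(1-\alpha\chi)^2-3(1-\alpha\chi)\\
={}&2b+\tfrac13+\alpha(1+\alpha)\chi .
\end{align*}
The last equality uses \eqref{choice}; the value of $b$ was chosen to cancel the $\chi^2$ term. Put
\[
q(s_x)=(2b+\tfrac13)J^2+(1+\alpha)(J^2-s_x^2).
\]
Then $A_x-J^2q(s_x)$ has mean zero for every $t$. It depends only on the spins in $[x-2,x+3]$, so its conditional mean, given the total spin of that interval, is zero. It therefore lies in the range of the generator \eqref{L} of this interval at $\eta=0$. That is,
\[
A_x-J^2q(s_x)=\sum_{y=x-2}^{x+2}\nabla_y^*\big|_{\eta=0}\,\rho_{x,y}.
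\]
The functions $\rho_{x,y}$ depend only on the spins in $[x-2,x+3]$. We choose them independent of $\eta$ and covariant under translations. Now define
\begin{equation}\label{tau}
\tau_y=\sigma_y\Big(1+\kappa^2\theta_y-N\kappa^3\sum_{x=y-2}^{y+2}\rho_{x,y}\Big).
\end{equation}

In $\nabla^*\tau$, group the terms containing $\rho_{x,y}$ with \eqref{current}. The group with index $x$ equals
\[
G_x-G_{x+1}+NJ^2\kappa\,(Y_x+Y_{x+1})+NJ^2\kappa^3Y_xq(s_x)+\kappa^4\sigma_xU_x .
\]
Here the $U_x$ are translates of one function, bounded uniformly in $\eta$, and $U_x$ depends only on the spins in $[x-2,x+3]$. We apply a gradient before summing over the groups. Only finitely many terms survive, and the $G$ terms telescope. The result is
\begin{equation}\label{DD}
\nabla_x\nabla^*\tau=NJ^2\kappa\sum_{y=x}^{x+1}\nabla_x\big[Y_y\,(2+\kappa^2q(s_y))\big]
+\kappa^4\sum_{y=x-3}^{x+3}\nabla_x(\sigma_yU_y).
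\end{equation}
Equations \eqref{tau} and \eqref{DD} show that the function $V_x$ defined by \eqref{trial} depends only on the spins in $B_x$, through a formula that does not involve $M$.

\medskip\noindent\emph{Step 3: the size and the average of $V$.} From here on $u$ and $v$ are reduced spins. The last term of \eqref{DD}, divided by $\sigma_x$, is $\kappa^4\sum_y\nabla_xU_y+O(\kappa^5)$. Consider the reduced product measure with all $t_y=t$. By adjointness at $\eta=0$, the mean of $\nabla_xU_y$ in this measure is $\av{(s_x-s_{x+1})U_y}^0_t$, times a factor that does not depend on $y$. These numbers add up to zero by translation invariance. So the last term of \eqref{DD} contributes $O(\kappa^4)$ to $V_x$ and $O(\kappa^5)$ to $\av{V_x}_t$.

For the first term of \eqref{DD} we compute
\begin{align}
\sigma_x^{-1}\sum_{y=x}^{x+1}\nabla_xY_y
&=2\sinh\tfrac\kappa2\,(e^{\kappa u}+e^{-\kappa v})\notag\\
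&=2\kappa\Big[1+\tfrac\kappa2(u-v)+\kappa^2\big(\tfrac1{24}+\tfrac14(u^2+v^2)\big)\Big]+O(\kappa^4),\label{g1}\\
\sigma_x^{-1}\sum_{y=x}^{x+1}\nabla_x\big[Y_y(J^2-s_y^2)\big]
&=-2(u-v)+\kappa\big(2J^2-\tfrac12-u^2-v^2+4uv\big)+O(\kappa^2).\label{g2}
\end{align}
Also
\begin{equation}\label{Eexp}
E=N^3\kappa^2\big[1+\kappa^2J^2(8\lambda+\tfrac13)\big]+O(\kappa^6).
\end{equation}
Since $4NJ^2=N^3$, the terms of order $\kappa^2$ cancel in $V_x$. Hence $|V_x|\le C\eta^3$.

The moments needed for the average are
\begin{gather*}
\av{u-v}_t=-2\alpha J^2\kappa\chi+O(\kappa^2),\qquad
\av{uv}_t=J^2\alpha^2(1-\chi)+O(\kappa),\\
\tfrac12\av{u^2+v^2}_t=J^2\big[\alpha^2-\alpha(2\alpha-1)\chi\big]+O(\kappa).
\end{gather*}
With $4J^2(1-\alpha)^2=1$, the means of \eqref{g1} and \eqref{g2} become, respectively,
\begin{gather*}
2\kappa\Big[1+\kappa^2J^2\Big(\tfrac16(1-\alpha)^2+\tfrac12\alpha^2-\tfrac12\alpha(2\alpha+1)\chi\Big)\Big]+O(\kappa^4),\\
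2\kappa J^2\alpha(2+\chi)+O(\kappa^2).
\end{gather*}
Inserting these and the definition of $q$ in \eqref{DD}, we obtain
\begin{equation}\label{match}
\av{\sigma_x^{-1}\nabla_x\nabla^*\tau}_t
=N^3\kappa^2\Big[1+\kappa^2J^2\Big(\tfrac13+\tfrac13\alpha+\tfrac{17}6\alpha^2-\tfrac12\alpha^2\chi\Big)\Big]+O(\kappa^5).
\end{equation}
On the other hand, the same moments and the value of $b$ give
\[
\av{\theta_x}_t=J^2\big(\tfrac32\alpha^2-\alpha-\tfrac12\alpha^2\chi\big)+O(\kappa).
\]
By \eqref{tau}, \eqref{Eexp} and $8\lambda=\frac43(\alpha+\alpha^2)$, the quantity $E\av{\tau_x/\sigma_x}_t$ is also equal to the right side of \eqref{match}. It is this agreement that singles out the value $\lambda_*$. Thus $\av{V_x}_t=O(\eta^5)$ uniformly in $|t|\le1$. By Lemma \ref{lem:means} the same bound holds for all cell averages.

\medskip\noindent\emph{Step 4: aligned cells.} Suppose that all spins in $B_x$ are up. Since $V_x$ depends on no other spins, we may evaluate it on a configuration that is all up in a much larger interval. In that interval $s+\delta_x$ has a single down spin, at $x+1$, and $s-\delta_x$ has a single down spin, at $x$. The contributions of distant bonds to $\nabla^*\tau$ are the same for these two configurations. So \eqref{grad} gives
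\[
\nabla_x\nabla^*\tau=N\big(2\tau_x\cosh\eta-e^{-\eta}\tau_{x+1}-e^{\eta}\tau_{x-1}\big),
\]
where each $\tau_y$ is evaluated on the reduced configuration that is all up in the interval. By \eqref{sigma} and translation covariance, $\tau_{x\pm1}=e^{\pm N\kappa}\tau_x$. The right side is therefore $2N(\cosh\eta-\cosh k)\tau_x=E\tau_x$, and $V_x=0$. The case of all spins down is the same, with the signs of $\eta$ and $\kappa$ reversed.
\end{proof}

\subsection{Proof of the upper and lower bounds of Theorem \ref{thm:main}}\label{sec:upper}

We show that $\cL$ has spectrum within $C\eta^7$ of $E$. Since $k=\lambda_*\eta^3$ with $\lambda_*>0$, Lemma \ref{lem:profile} gives
\begin{equation}\label{norms}
c\,z_0\eta^{-3}\le\|\sigma\|^2<\infty,\qquad
\cN(\sigma)\le Cz_0\eta^{-1}\le C\eta^2\|\sigma\|^2 .
\end{equation}

Let $\phi=\sigma g$ be finitely supported. Only mixed cells contribute to $\av{\sigma V,\phi}=\pi(Vg)$. On each of them we use \eqref{av1} and Proposition \ref{prop:trial}, and then we sum with the Schwarz inequality:
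\[
|\av{\sigma V,\phi}|\le C\sqrt{\cN(\sigma)}\,\Big(\eta^3\sqrt{\cD(g)}+\eta^5\sqrt{\cN(\phi)}\Big).
\]
Since $E_\Lambda\le E$, Proposition \ref{prop:hom} implies
\[
\cD(g)+\eta^4\cN(\phi)\le C\av{\phi,(K-E_\Lambda)\phi}.
\]
With \eqref{norms} we conclude that
\begin{equation}\label{residual}
|\av{\sigma V,\phi}|\le C\eta^4\|\sigma\|\,\av{\phi,(K-E_\Lambda)\phi}^{1/2}.
\end{equation}

Next we turn $\tau$ into a vector of the spin chain. Let $\mathcal G$ be the closure of the space of gradients of finitely supported functions. The map $\cL^{1/2}f\mapsto\nabla f$ extends to a unitary map from $(\ker\cL)^\perp$ onto $\mathcal G$. Let $\psi\in(\ker\cL)^\perp$ correspond to the orthogonal projection of $\tau$ onto $\mathcal G$. Thus $\av{\psi,\cL^{1/2}f}=\av{\tau,\nabla f}$ for finitely supported $f$.

We claim that $\|\psi\|\ge\frac12\|\sigma\|$. As $\sigma\ge1$, the weight $w$ is summable by \eqref{norms}. It follows that every square-summable gradient $\nabla F$ lies in $\mathcal G$. To see this, first truncate the values of $F$ and then its support, and use dominated convergence both times. In particular
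\[
\tau+E^{-1}\sigma V=E^{-1}\nabla(\nabla^*\tau)\in\mathcal G .
\]
Since $|V|/E\le C\eta$, the distance from $\tau$ to $\mathcal G$ is at most $C\eta\|\sigma\|$. As $\tau=\sigma(1+O(\eta^2))$, the claim follows.

For finitely supported $f$, equation \eqref{trial} gives
\[
\av{\psi,\cL^{1/2}(\cL-E)f}=\av{\tau,\nabla(\cL-E)f}=\av{\sigma V,\nabla f}.
\]
Recall that $\cL\ge E_\Lambda$ on $(\ker\cL)^\perp$. By \eqref{residual} and \eqref{bochner},
\begin{equation}\label{quasi}
\big|\av{\psi,\cL^{1/2}(\cL-E)f}\big|
\le C\eta^4\|\psi\|\,\big\|(\cL-E_\Lambda)^{1/2}\cL^{1/2}f\big\| .
\end{equation}
The finitely supported functions are a core for $\cL^2$, hence for $\cL^{3/2}$. So \eqref{quasi} holds on the whole domain of $\cL^{3/2}$.

Let $d$ be the distance from $E$ to the spectrum of $\cL$ on $(\ker\cL)^\perp$. If $d>0$, we take $f=\cL^{-1/2}(\cL-E)^{-1}\psi$ in \eqref{quasi}. Because $0\le E-E_\Lambda\le C\eta^6$, the spectral theorem yields
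\[
d^2\le C\eta^8\,(d+C\eta^6).
\]
Hence $d\le C\eta^7$ in all cases.

Finally, $E_0-E=N\lambda_*^2\eta^6+O(\eta^{12})$. For small $\eta$ the spectral point just found therefore lies in $(0,E_0)$. By Proposition \ref{prop:count} it is a simple eigenvalue, and there is no other spectrum in that interval. It is thus equal to $2\Delta\,\gamma(M)$, which proves \eqref{maineta}. Since $\eta^2=2(\Delta-1)+O((\Delta-1)^2)$ and $4N\lambda_*^2=c_J$, this is \eqref{main}. The bound \eqref{finite} was established in Proposition \ref{prop:hom}, and the proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
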